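\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F_2}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\CFAA}{\widehat{\mathit{CFAA}}}
\newcommand{\MCG}{\mathit{MCG}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\UE}{\mathcal U}
\newcommand{\Alg}{\mathcal A}
\newcommand{\PMC}{\mathcal Z}
\newcommand{\DT}{\boxtimes}
\newcommand{\bdy}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\fr}{fr}
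\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Bordered Floer bimodules and measured laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bordered Floer homology expresses knot Floer homology as the Hochschild
homology of a bimodule associated to the complement of a Seifert surface.
We use this description to determine how the next-to-top knot Floer group
grows when the knot exterior is cut along a taut Seifert surface and reglued.
The bimodule defines a continuous pairing on measured laminations, and this
pairing gives the leading term of the dimension of the group. We show that
the pairing is nondegenerate for every taut Seifert surface. Consequently,
if $\phi$ is pseudo-Anosov with dilatation $\Lambda$, then regluing by
$\psi\phi^n$ gives a group of dimension asymptotic to a positive multiple of
$\Lambda^n$, for all $\psi$ outside at most one coset of a virtually abelian
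subgroup. The knot is not assumed to be fibered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a knot in a closed, oriented three-manifold $Y$, and let $\Sigma$
be a Seifert surface for $K$ of genus $g\geq 1$. Cutting the exterior of $K$
along $\Sigma$ gives a sutured manifold $W$, whose boundary contains two
copies of $\Sigma$. Lipshitz, Ozsv\'ath and Thurston associate bimodules to
$W$ and to the mapping classes of $\Sigma$. They prove that gluing corresponds
to tensor product, and that closing up corresponds to Hochschild
homology~\cite{LOT15}. So, these bimodules determine the knot Floer homology
of every knot obtained by regluing $W$.

The analogous operation for a torus is Dehn surgery. There the dimension of
Floer homology is an intersection number of curves~\cite{HRW}, and one can
read off how it depends on the gluing map. The aim of this paper is to give an
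asymptotic description of the same kind in every genus, for the next-to-top
Alexander grading. All Floer groups have coefficients in $\FF$.

\subsection{Regluing and the growth of knot Floer homology}

Write $\MCG(\Sigma)$ for the mapping class group of $\Sigma$ relative to its
boundary. Given $\phi\in\MCG(\Sigma)$, insert the mapping cylinder of $\phi$
between the two copies of $\Sigma$ in $\bdy W$. This gives a knot
$K_\phi\subset Y_\phi$ with Seifert surface $\Sigma$. Set
\[
h(\phi)=\dim\HFK(Y_\phi,K_\phi,g-1)=\dim\HFK(Y_\phi,K_\phi,1-g),
\]
where the Alexander grading is the one defined by $\Sigma$. We call $\Sigma$
\emph{taut} if the exterior of $K$ is irreducible and $\Sigma$ minimizes the
Thurston norm in its homology class. For instance, a minimal genus Seifert
surface for a nontrivial knot in $S^3$ is taut.

The top group $\HFK(Y_\phi,K_\phi,g)$ is $\SFH(W)$~\cite{Juhasz}, and so does
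not depend on $\phi$. The next group detects the dynamics of $\phi$.

\begin{theorem}\label{thm:growth}
Suppose that $\Sigma$ is taut. Let $\phi\in\MCG(\Sigma)$ be pseudo-Anosov,
with dilatation $\Lambda$ and attracting lamination $\lambda^+$. For every
$\psi\in\MCG(\Sigma)$, the limit
\[
\lim_{n\to\infty}\frac{h(\psi\phi^n)}{\Lambda^n}
\]
exists and is finite. The set of $\psi$ for which it vanishes is either empty
or a single left coset of the stabilizer of the projective class
of~$\lambda^+$.
\end{theorem}
(The proof is completed in Section~\ref{sec:proofs}.)

In this stabilizer, $\phi$ and the boundary Dehn twist generate a subgroup of
finite index. In particular, if $\tau$ is any non-peripheral Dehn twist then
at least one of $h(\phi^n)$ and $h(\tau\phi^n)$ is asymptotic to a positive
multiple of $\Lambda^n$. An exceptional coset can occur; see
Section~\ref{sec:example}. The growth is not in general visible in the Euler
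characteristic: if $K\subset S^3$ and $\phi,\psi$ lie in the Torelli group,
then all of these knots have the same Seifert matrix.

\begin{remark}
For fibered knots, Ni~\cite{Ni} and Ghiggini--Spano~\cite{GS} relate the
next-to-top group to the fixed point Floer homology of the monodromy. The
latter was computed by Cotton-Clay~\cite{CC}, and growth at the rate
$\Lambda$ for the iterates of a pseudo-Anosov monodromy follows. When $W$ is
not a product there is no monodromy whose fixed points one could count, and
our argument is independent of these results. Its starting point is the
description in~\cite{LOT13} of the bimodule of a mapping class, where the
dilatation is recovered from the ranks of the bimodules themselves; compare
also~\cite{DHKK}.
\end{remark}

\subsection{A pairing on measured laminations}

Theorem~\ref{thm:growth} follows from two more general results. Let $\ML$ be
the space of measured laminations in the interior of $\Sigma$ with no
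peripheral leaves, and let $i$ denote the geometric intersection number. Let
$\UE\subset\ML$ consist of the laminations which are minimal, filling and
uniquely ergodic. This set has full measure, and it contains the invariant
laminations of every pseudo-Anosov map.

Fix two systems of arcs $\alpha$ and $\beta$, each cutting $\Sigma$ into a
disk, and let $\norm{\phi}$ be the minimal number of intersections between
$\alpha$ and $\phi(\beta)$. Roughly, a sequence $\phi_n$ \emph{tends to}
$(\lambda,\mu)\in\ML\times\ML$ if $\phi_n(\beta)/\norm{\phi_n}\to\lambda$ and
$\phi_n^{-1}(\alpha)/\norm{\phi_n}\to\mu$; see Definition~\ref{def:tends}.

\begin{theorem}\label{thm:pairing}
There is a continuous function $I_W\colon\ML\times\ML\to[0,\infty)$,
homogeneous of degree one in each variable, with the following property. If
$\phi_n$ tends to $(\lambda,\mu)\in\UE\times\UE$ then
\[
\lim_{n\to\infty}\frac{h(\phi_n)}{\norm{\phi_n}}=I_W(\lambda,\mu).
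\]
In particular, if $\phi$ is pseudo-Anosov, with dilatation $\Lambda$ and
attracting and repelling laminations $\lambda^+$ and $\lambda^-$, then
\begin{equation}\label{eq:pA}
\lim_{n\to\infty}\frac{h(\psi\phi^n)}{\Lambda^n}
=\frac{I_W(\psi\lambda^+,\lambda^-)}{i(\lambda^+,\lambda^-)}.
\end{equation}
\end{theorem}
(See Section~\ref{sec:limit}.) Tautness is not needed here. It enters in the
next statement, which says that $I_W$ vanishes no more often on
$\UE\times\UE$ than $i$ does.

\begin{theorem}\label{thm:nondegenerate}
Suppose that $\Sigma$ is taut. For each $\lambda\in\UE$, each of the functions
$I_W(\lambda,\cdot)$ and $I_W(\cdot,\lambda)$ vanishes on at most one ray
in~$\UE$.
\end{theorem}
(See Sections~\ref{sec:currents} and~\ref{sec:nonvanishing}.)

\begin{remark}
One would like corresponding results for $\HFa$ of a closed manifold reglued
along a separating surface, such as a Heegaard surface. We do not prove any.
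That problem involves the middle summand of the bordered algebra, whereas our
methods use the summand with one strand, and the two agree only in genus one.
We also do not know whether the exceptional coset in
Theorem~\ref{thm:growth} can occur when $W$ is not a product.
\end{remark}

\subsection{Organization}
Section~\ref{sec:words} sets up the algebra and combinatorics of arc systems.
In Section~\ref{sec:model} we find a complex computing $h(\phi)$ whose
differential is local with respect to the cell decomposition of $\Sigma$ by
$\alpha\cup\phi(\beta)$. In Section~\ref{sec:limit} we tile most of this
decomposition by large rectangles and deduce Theorem~\ref{thm:pairing}.
Section~\ref{sec:currents} shows that the conclusion of
Theorem~\ref{thm:nondegenerate} holds unless $I_W$ is identically zero, and
Section~\ref{sec:nonvanishing} excludes that case by a three-dimensional
argument. We end with an example.

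\section{Arc systems, words and algebras}\label{sec:words}

\subsection{The algebra of an arc system}
Divide $\bdy\Sigma$ into two intervals $S_+$ and $S_-$. Let
$\alpha=\alpha_1\cup\dots\cup\alpha_{2g}$ be disjoint arcs with ends on $S_+$
which cut $\Sigma$ into a disk $D_\alpha$. Their endpoints define a pointed
matched circle $\PMC$. Let $\beta=\beta_1\cup\dots\cup\beta_{2g}$ be the dual
arcs, with ends on $S_-$. They cut $\Sigma$ into a disk $D_\beta$. Everything
in this section applies to $\beta$ as well as to $\alpha$.

The boundary of $D_\alpha$ contains two copies of each $\alpha_i$, which we
call its \emph{sides}. They alternate with $4g$ intervals of $\bdy\Sigma$. One
of these intervals contains $S_-$, and the others are the \emph{short chords}.
Number the sides $1,\dots,4g$ in order, starting after the interval containing
$S_-$. (The direction is fixed in Section~\ref{sec:model}.)

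Let $E_\alpha$ be the $\FF$-algebra with a basis consisting of an idempotent
for each arc, and of an element $e_{pq}$ for each pair $p<q$ of sides. The
element $e_{pq}$ goes from the arc of side $p$ to the arc of side $q$. We set
$e_{pq}e_{qr}=e_{pr}$, and $e_{pq}e_{q'r}=0$ if $q\neq q'$. This is the gentle
algebra of the dissected surface $(\Sigma,\alpha)$~\cite{OPS}. It is Koszul
dual to the finite-dimensional algebra $\Alg(\PMC,1-g)$, and so has finite
global dimension.

A \emph{differential module} is an ungraded right module together with a
module endomorphism of square zero. We will repeatedly use the fact that two
differentials $d,d'$ on one finite-dimensional vector space satisfy
\begin{equation}\label{eq:rank}
|\dim H(d)-\dim H(d')|\leq 2\rank(d-d').
\end{equation}

\subsection{Words and strings}
An \emph{$\alpha$-word} is a nonempty reduced word $u$ in the basis of
$\pi_1(\Sigma)$ dual to $\alpha$. It is the itinerary of a path which crosses
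$\alpha$ at $|u|$ points. Between consecutive crossings, the path joins two
distinct sides $p<q$ of $D_\alpha$.

\begin{definition}
The \emph{string} $S(u)$ is the type $D$ structure over $E_\alpha$ with one
generator for each crossing, and one arrow for each pair of consecutive
crossings. The arrow goes from the crossing on side $p$ to the crossing on
side $q$, and is labelled $e_{pq}$.
\end{definition}

The two arrows at a generator use opposite sides of an arc, so their labels
multiply to zero, as required. Clearly $S(u^{-1})\cong S(u)$. If $U$ is a
differential module then $U\DT S(u)$ is the direct sum, over the crossings, of
the corresponding idempotent summands of $U$. Its differential is the sum of
the differential of $U$ and the actions of the labels of the arrows.

\subsection{Almost additive functions}
For words $u$ and $w$, let $\fr_u(w)$ be the number of occurrences of $w$ or
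$w^{-1}$ in $u$, divided by $2|u|$. For $\lambda\in\ML$, let $\lambda[w]$ be
half of the transverse measure of the set of leaf segments with itinerary
$w^{\pm1}$. This is a continuous function of $\lambda$, and
$\sum_{|w|=R}\lambda[w]=i(\lambda,\alpha)$ for every $R$.

Write $u_n\to\lambda$ if $|u_n|\to\infty$ and $\fr_{u_n}(w)\to\lambda[w]$ for
all $w$. Weighted simple closed curves are dense in $\ML$, so every $\lambda$
with $i(\lambda,\alpha)=1$ is such a limit. A \emph{subword of $\lambda$} is
the itinerary of a leaf segment. If $\lambda\in\UE$ and $i(\lambda,\alpha)=1$
then any sequence of subwords of $\lambda$ with lengths tending to infinity
converges to $\lambda$. Indeed, any limit of their frequencies is a transverse
measure on the support of $\lambda$.

\begin{lemma}\label{lem:additive}
Let $F$ be a real function on words with $F(u)=F(u^{-1})$. Suppose that
$|F(u)|\leq A|u|$, and that $|F(u_1u_2)-F(u_1)-F(u_2)|\leq 2A$ whenever
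$u_1u_2$ is reduced. Then, for $R\leq|u|$,
\begin{equation}\label{eq:window}
\Bigl|\frac{F(u)}{|u|}-\frac1R\sum_{|w|=R}\fr_u(w)F(w)\Bigr|
\leq\frac{2A}{R}+\frac{4AR}{|u|}.
\end{equation}
The limit
$\overline F(\lambda)=\lim_{R\to\infty}R^{-1}\sum_{|w|=R}\lambda[w]F(w)$
exists, and differs from its $R$-th term by at most $2A\,i(\lambda,\alpha)/R$.
If $u_n\to\lambda$ then $F(u_n)/|u_n|\to\overline F(\lambda)$.
\end{lemma}
\begin{proof}
Cut $u$ at all positions in a given residue class modulo $R$. There are at
most $|u|/R+1$ cuts. The pieces have length $R$, apart from end pieces of
total length at most $2R$. So, $F(u)$ differs from the sum of $F$ over the
pieces of length $R$ by at most $2A|u|/R+4AR$. Each subword of length $R$ is a
piece for exactly one residue class, and averaging over the classes gives
\eqref{eq:window}. Now take $u=u_n$ with $u_n\to\lambda$. Every limit point of
$F(u_n)/|u_n|$ lies within $2A/R$ of the $R$-th term, for every $R$. The
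remaining claims follow.
\end{proof}

\begin{example}\label{ex:ell}
Let $U$ be a finite-dimensional differential module over $k\otimes E_\alpha$,
where $k$ is a field containing $\FF$. Deleting an arrow of $S(u)$ changes the
differential of $U\DT S(u)$ by a map of rank at most $\dim_k U$. By
\eqref{eq:rank}, Lemma~\ref{lem:additive} applies to
$F(u)=\dim_k H(U\DT S(u))$ with $A=\dim_k U$. We denote $\overline F$ by
$\ell_U$.
\end{example}

\subsection{Sequences of mapping classes}
We always put $\phi(\beta)$ in minimal position with respect to $\alpha$,
relative to endpoints. Thus $\norm{\phi}=|\alpha\cap\phi(\beta)|$, and lifts
of two arcs to the universal cover meet at most once.

\begin{definition}\label{def:tends}
A sequence $\phi_n$ \emph{tends to} $(\lambda,\mu)$ if
$\norm{\phi_n}\to\infty$ and the following hold.
\begin{itemize}
\item For each $\alpha$-word $w$, the number of occurrences of $w^{\pm1}$
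along $\phi_n(\beta)$, divided by $2\norm{\phi_n}$, converges to $\lambda[w]$.
\item For each $\beta$-word $w$, the number of occurrences of $w^{\pm1}$
along $\phi_n^{-1}(\alpha)$, divided by $2\norm{\phi_n}$, converges to
$\mu[w]$.
\end{itemize}
These conditions force $i(\lambda,\alpha)=i(\mu,\beta)=1$.
\end{definition}

\begin{example}\label{ex:pA}
Let $\phi$ be pseudo-Anosov, and let $b$ be an arc. By Thurston's
theory~\cite{FLP},
\[
\Lambda^{-n}\phi^{\pm n}(b)\longrightarrow
\frac{i(b,\lambda^\mp)}{i(\lambda^+,\lambda^-)}\,\lambda^\pm ,
\]
in the sense of counts of subwords. (Straighten $b$ in the singular flat
metric. The iterates of each of its segments follow long leaf segments, which
equidistribute. Twisting around $\bdy\Sigma$ contributes only $O(n)$ letters.)
Hence $\psi\phi^n$ tends to
$\bigl(\psi\lambda^+/i(\psi\lambda^+,\alpha),\,
\lambda^-/i(\lambda^-,\beta)\bigr)$, and
\[
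\lim_{n\to\infty}\frac{\norm{\psi\phi^n}}{\Lambda^n}
=\frac{i(\psi\lambda^+,\alpha)\,i(\lambda^-,\beta)}{i(\lambda^+,\lambda^-)}.
\]
\end{example}

\section{A local model for the Hochschild complex}\label{sec:model}

The arcs $\alpha\cup\phi(\beta)$ cut $\Sigma$ into disks, which we call
\emph{faces}. A \emph{vertex} is a point of $\alpha\cap\phi(\beta)$. An
\emph{$\alpha$-edge} (respectively \emph{$\beta$-edge}) is a segment of
$\alpha$ (respectively $\phi(\beta)$) between consecutive vertices. A
$\beta$-edge joins two sides $p<q$ of $D_\alpha$. We orient it from $p$ to $q$
and label it by $e_{pq}\in E_\alpha$. In the same way, using $\phi(D_\beta)$,
we orient the $\alpha$-edges and label them by elements of $E_\beta$.

A face is a \emph{square} if it is disjoint from $\bdy\Sigma$ and has four
corners. A vertex is \emph{singular} if it is a corner of a face which is not
a square.

\begin{lemma}\label{lem:singular}
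The number of singular vertices is bounded in terms of $g$ alone.
\end{lemma}
\begin{proof}
Let $k(Q)$ be the number of corners of a face $Q$, including those on
$\bdy\Sigma$. Then $\sum_Q(k(Q)-4)=-4\chi(\Sigma)$. At most $8g$ faces meet
$\bdy\Sigma$. Every other face has $k(Q)\geq4$, with equality exactly for
squares. So, both the number of non-square faces and their total number of
corners are bounded.
\end{proof}

For a module $V$ over $E_\alpha\otimes E_\beta$, let $V_{ij}$ denote the
summand in the idempotent of $(\alpha_i,\beta_j)$.

\begin{proposition}\label{prop:model}
There is a finite-dimensional differential module $V$ over
$E_\alpha\otimes E_\beta$, independent of $\phi$, with the following property.
The group $\HFK(Y_\phi,K_\phi,1-g)$ is the homology of a complex
\[
C(\phi)=\bigoplus_{x\in\alpha\cap\phi(\beta)}V_x,\qquad
V_x=V_{ij}\ \text{ for }x\in\alpha_i\cap\phi(\beta_j),
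\]
whose differential is the sum of:
\begin{enumerate}
\item the differential of $V$ on each $V_x$;
\item for each edge from $x$ to $y$, the map $V_x\to V_y$ given by its label;
and
\item further maps $V_x\to V_y$, for which both $x$ and $y$ are singular.
\end{enumerate}
\end{proposition}
\begin{proof}
We first recall two results. Regard $W$ as a strongly bordered manifold, by
attaching $D^2\times[0,1]$ along its suture. By the pairing and self-pairing
theorems~\cite[Theorems 12 and 14]{LOT15}, $\HFK(Y_\phi,K_\phi,1-g)$ is the
homology of the derived tensor product of $\CFDD(W)$ and $\CFAA(\phi)$ over
both $\Alg(\PMC,1-g)$ and $\Alg(-\PMC,g-1)$.

By~\cite[Sections 2 and 3]{LOT13}, these two algebras are quasi-isomorphic to
the algebras $B_\alpha$ and $B_\beta$ spanned by idempotents and by chords in
$S_+$ and $S_-$, with product given by concatenation. Moreover, $\CFAA(\phi)$
corresponds to the following $A_\infty$-bimodule $M(\phi)$. Its basis is the
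set of vertices. An operation from $x$ to $y$ takes as input a sequence of
chords in $S_+$ and a sequence of chords in $S_-$, and counts immersed
polygons with convex corners. One side of such a polygon runs from $x$ to $y$
along $\alpha$ and the first sequence of chords. The other side runs from $x$
to $y$ along $\phi(\beta)$ and the second sequence.

So, we must compute the derived tensor product of $M(\phi)$ with a fixed
finite-dimensional $A_\infty$-bimodule $P$, over $B_\alpha$ and $B_\beta$.
The algebra $B_\alpha$ is generated by the short chords, with quadratic
monomial relations, and hence is Koszul~\cite{Priddy}. We may therefore
replace its bar resolution by the Koszul subcomplex. The generators of this
subcomplex are the idempotents and the composable sequences of short chords
in which each consecutive product vanishes. Such a sequence is exactly the
list of short chords met along $\bdy D_\alpha$ from a side $p$ to a side
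$q>p$. Here we number the sides in the direction in which a polygon traverses
the chords when going from $x$ to $y$. Let $\mathcal K_\alpha$ be the span of
these finitely many generators, and define $\mathcal K_\beta$ similarly.

Set $V=\mathcal K_\alpha\otimes P\otimes\mathcal K_\beta$, with tensor
products over the idempotents. Its differential feeds the inner ends of the
two sequences into the operations of $P$. Let $e_{pq}$ act by deleting the
segment from $p$ to $q$ at the outer end of a sequence, and by zero if the
sequence does not begin with that segment. This makes $V$ a differential
module over $E_\alpha\otimes E_\beta$. The derived tensor product is
$\bigoplus_xV_x$. Its differential consists of the terms~(1), together with a
term for each polygon whose two sequences of chords lie in $\mathcal K_\alpha$
and $\mathcal K_\beta$.

It remains to describe these polygons. Lift one of them to the universal
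cover. If its $\alpha$-side contains a chord, then that side runs along the
boundary of a single lift $\widetilde D_\alpha$ of $D_\alpha$, from a side $p$
to a side $q>p$, with the polygon locally on the inside. The same holds for
its $\beta$-side and a lift $\widetilde D_\beta$ of $\phi(D_\beta)$. There are
no bigons, so at least one side contains a chord.

Suppose that only the $\alpha$-side does. The other side is then a segment of
a lift of $\phi(\beta)$ joining two sides of $\widetilde D_\alpha$, and so is
a $\beta$-edge. Conversely, each $\beta$-edge bounds exactly one such polygon,
namely the part of $D_\alpha$ which it separates from $S_-$. These polygons,
and the ones obtained by exchanging the roles of $\alpha$ and $\beta$, give
the terms~(2).

Suppose that both sides contain chords. By minimal position,
$Q=\widetilde D_\alpha\cap\widetilde D_\beta$ is a single face. The corners of
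the polygon at $x$ and $y$ are corners of $Q$, and they lie on different sides
of $\widetilde D_\alpha$ and on different sides of $\widetilde D_\beta$. If
$Q$ were a square, they would be opposite corners. The oriented boundary of a
square turns from $\alpha$ to $\beta$ at both or neither of two opposite
corners, whereas the oriented boundary of the polygon does so at exactly one
of $x$ and $y$. So, $Q$ is not a square, and the term is of type~(3).
\end{proof}

\section{The limit theorem}\label{sec:limit}

Fix $V$ as in Proposition~\ref{prop:model}, and let $N=\dim V$. For an
$\alpha$-word $u$ and a $\beta$-word $v$, set
\[
f(u,v)=\dim H\bigl((V\DT S(u))\DT S(v)\bigr).
\]
By Example~\ref{ex:ell}, Lemma~\ref{lem:additive} applies to $f(\cdot,v)$ with
$A=N|v|$, and to $f(u,\cdot)$ with $A=N|u|$. Using \eqref{eq:window} in each
variable in turn gives
\begin{equation}\label{eq:window2}
\Bigl|\frac{f(u,v)}{|u||v|}
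-\frac1{R^2}\sum_{|w|=|w'|=R}\fr_u(w)\fr_v(w')f(w,w')\Bigr|
\leq\frac{4N}R+\frac{4NR}{|u|}+\frac{4NR}{|v|}.
\end{equation}

\begin{definition}
For $\lambda,\mu\in\ML$, let
\[
I_W(\lambda,\mu)=\lim_{R\to\infty}\frac1{R^2}
\sum_{|w|=|w'|=R}\lambda[w]\,\mu[w']\,f(w,w').
\]
\end{definition}

As in Lemma~\ref{lem:additive}, it follows from \eqref{eq:window2} that this
limit exists and differs from its $R$-th term by at most
$4N\,i(\lambda,\alpha)\,i(\mu,\beta)/R$. So, $I_W$ is continuous. It is
clearly nonnegative and homogeneous in each variable. It also follows that
\begin{equation}\label{eq:double}
\lim_{m,n\to\infty}\frac{f(u_m,v_n)}{|u_m||v_n|}=I_W(\lambda,\mu)
\qquad\text{if }u_m\to\lambda\text{ and }v_n\to\mu.
\end{equation}

The following proof adapts the tiling arguments which are used to approximate
ranks over amenable groups; see for instance~\cite{Elek}.

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
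Suppose that $\phi_n$ tends to $(\lambda,\mu)\in\UE\times\UE$, and fix
$\epsilon>0$. By \eqref{eq:double} and unique ergodicity, there is an integer
$R>1+1/\epsilon$ such that
\begin{equation}\label{eq:tile}
\bigl|f(u,v)-|u||v|\,I_W(\lambda,\mu)\bigr|\leq\epsilon|u||v|
\end{equation}
for all subwords $u$ of $\lambda$ and $v$ of $\mu$ of length at least $R-1$.

\emph{Markers.} Since $\lambda$ has no closed leaf, for each large $L\geq R$
it has a subword $w$ of length $2L+1$ with no period less than $R$. An
occurrence of $w$ cannot overlap an occurrence of $w^{-1}$, because the
overlap would be a nonempty reduced word equal to its own inverse. So, in any
reduced word, the centers of the occurrences of $w^{\pm1}$ are at least $R$
apart. Choose a subword $w'$ of $\mu$ in the same way, with the same $L$. By
minimality, there is an $R'$ such that consecutive centers are at most $R'$
apart along every leaf of $\lambda$, and likewise for $\mu$.

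Now consider the vertices and edges of $\alpha\cup\phi_n(\beta)$. A vertex $x$
has two itineraries centered at it: an $\alpha$-word read along
$\phi_n(\beta)$, and a $\beta$-word read along $\alpha$. Call $x$
\emph{marked} if its first itinerary of radius $L$ is $w^{\pm1}$, or its
second is $(w')^{\pm1}$. There are at most $2\norm{\phi_n}/R+4g$ marked
vertices.

Let $T=2(R'+L)$. Call $x$ \emph{good} if there is no singular vertex within
$2T$ edges of $x$, and its two itineraries of radius $T$ are subwords of
$\lambda$ and $\mu$ respectively. By Lemma~\ref{lem:singular}, the first
condition fails for a bounded number of vertices. By
Definition~\ref{def:tends}, the second fails for $o(\norm{\phi_n})$ vertices.

\emph{Tiles.} Delete the marked vertices, and their edges, from the graph
formed by the vertices and edges. A \emph{tile} is a component of what remains
which contains a good vertex.

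Let $x$ be a good vertex in a tile. A lift of $x$ is the center of a grid of
squares with $(2T+1)^2$ vertices. This grid is embedded in the universal
cover, since lifts of arcs meet at most once. Parallel lines of the grid cross
the same lifts of arcs in the same order, and so have the same itinerary.
Hence, in the central part of the grid of radius $T-L$, the marked vertices
form complete rows and columns, with spacings between $R$ and $R'$. So, the
lift of the tile is a rectangular grid, whose itineraries $u$ and $v$ are
subwords of $\lambda$ and $\mu$ of length at least $R-1$. A deck
transformation either preserves this rectangle or moves it off itself. Since
$\pi_1(\Sigma)$ is torsion-free and acts freely, only the identity preserves
it. Thus the tile itself is a $|u|\times|v|$ grid.

\emph{Comparison.} Tiles contain no singular vertices, and no edge joins two
different tiles. By Proposition~\ref{prop:model}, the block of the
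differential of $C(\phi_n)$ indexed by the vertices in tiles is the direct
sum, over the tiles, of the differentials of $(V\DT S(u))\DT S(v)$.

Let $b_n$ be the number of vertices in no tile. Each of these is marked or
not good, so $b_n\leq(2\epsilon+o(1))\norm{\phi_n}$. Replacing all entries
outside the block by zero changes the differential by a map of rank at most
$2Nb_n$. By \eqref{eq:rank},
\[
\Bigl|h(\phi_n)-\sum_{\text{tiles}}f(u,v)\Bigr|\leq5Nb_n.
\]
We also have $\sum_{\text{tiles}}|u||v|=\norm{\phi_n}-b_n$ and
$I_W(\lambda,\mu)\leq N$. So, \eqref{eq:tile} gives
\[
\limsup_{n\to\infty}
\Bigl|\frac{h(\phi_n)}{\norm{\phi_n}}-I_W(\lambda,\mu)\Bigr|
\leq(12N+1)\epsilon .
\]
This proves the first assertion. Equation~\eqref{eq:pA} follows from
Example~\ref{ex:pA} and homogeneity.
\end{proof}

\section{Geodesic currents}\label{sec:currents}

Give $\Sigma$ a hyperbolic metric with geodesic boundary, and let $D\Sigma$ be
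its double. We use two results of Bonahon~\cite{Bonahon}: the intersection
number extends continuously to geodesic currents on $D\Sigma$, and the
currents of length at most a given constant form a compact set. The first
lemma is stated for $\beta$, and holds equally for $\alpha$.

\begin{lemma}\label{lem:current}
There is a constant $C$ with the following property. For each field
$k\supset\FF$ and each finite-dimensional differential module $U$ over
$k\otimes E_\beta$, there is a geodesic current $\nu$ on $D\Sigma$, of length
at most $C\dim_kU$, such that $\ell_U=i(\nu,\cdot)$ on $\ML$.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. Write $E=k\otimes E_\beta$.
We use the geometric description of the bounded derived category of a gentle
algebra~\cite[Sections 2 and 3]{OPS}; see also~\cite{BM,HKK}. Every bounded
complex of finitely generated projective $E$-modules is homotopy equivalent
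to a direct sum of string and band complexes. These correspond to arcs in
$\Sigma$, and to closed curves with local systems. Their indecomposable
projective summands correspond to crossings with $\beta$. The total dimension
of the space of morphisms from a string complex to another indecomposable is
the minimal number of interior intersections of the two curves, weighted by
the rank of the local system, plus a bounded contribution from common
endpoints.

This description concerns graded complexes, so we first unroll $U$. Let $U_m$
be the complex $U\to U\to\dots\to U$ with $m$ terms, each map being the
differential of $U$. As $E$ has finite global dimension, $U_m$ is
quasi-isomorphic to a complex with at most $C'm\dim U$ indecomposable
projective summands, where $C'$ depends only on $E_\beta$. Let $\Gamma_m$ be
the corresponding weighted system of arcs and closed curves.

The arrows of $S(v)$ form a path, so $S(v)$ can be graded as a bounded complex
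of projective modules. Its dual is the string complex of an arc $\gamma_v$
with itinerary $v$, and $U_m\DT S(v)$ is the complex of morphisms from this
dual to $U_m$. So, for fixed $m$,
\[
\dim H(U_m\DT S(v))=i(\Gamma_m,\gamma_v)+O(1).
\]
If $c$ is a simple closed curve, taking $v$ to be a high power of its
itinerary gives $\ell_{U_m}(c)=i(\Gamma_m,c)$. By continuity,
$\ell_{U_m}=i(\Gamma_m,\cdot)$ on $\ML$.

Now fix $v$ and let $m$ grow. Except in a bounded number of degrees at its two
ends, $U_m\DT S(v)$ agrees with the complex which has a copy of $U\DT S(v)$ in
each degree. Hence
\[
\lim_{m\to\infty}\tfrac1m\dim H(U_m\DT S(v))=\dim H(U\DT S(v)).
\]
The functions of $v$ on the left all satisfy the hypotheses of
Lemma~\ref{lem:additive} with $A=\dim U$. The error estimate in that lemma is
therefore uniform in $m$, and $\ell_{U_m}/m\to\ell_U$ pointwise on $\ML$.

Finally, double $\Gamma_m$ to get a weighted system of closed curves in
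$D\Sigma$, and discard the null-homotopic ones. Doubling does not change
intersection numbers with laminations in $\Sigma$. The length of the result is
at most a constant times the number of crossings of $\Gamma_m$ with $\beta$,
and so is at most $Cm\dim U$. Divide by $m$, and let $\nu$ be a subsequential
limit.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\nu$ be a geodesic current on $D\Sigma$, and let $\mu\in\UE$. If
$i(\nu,\mu)=0$ then there is a $\kappa\geq0$ such that
$i(\nu,\cdot)=\kappa\,i(\mu,\cdot)$ on $\ML$.
\end{lemma}
\begin{proof}
With respect to $\nu$, almost every geodesic is recurrent in both directions
and does not cross $\mu$. Consider a geodesic which meets the interior of
$\Sigma$ and is disjoint from $\mu$. Since $\mu$ fills, this geodesic meets
either a complementary ideal polygon or the crown around $\bdy\Sigma$. No
geodesic arc in the crown returns to $\bdy\Sigma$, or is asymptotic to it at
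both ends. So, one end of the geodesic is asymptotic to $\mu$, and the
geodesic is not recurrent. Thus the restriction of $\nu$ to the geodesics
which meet the interior of $\Sigma$ is a transverse measure on the support of
$\mu$. By unique ergodicity it equals $\kappa\mu$ for some $\kappa$. The other
geodesics cross no element of $\ML$.
\end{proof}

\begin{lemma}\label{lem:integral}
The pairing $I_W$ has the following properties.
\begin{enumerate}
\item For each $\lambda\in\ML$, each of $I_W(\lambda,\cdot)$ and
$I_W(\cdot,\lambda)$ is the intersection number with a geodesic current on
$D\Sigma$.
\item If $c$ and $c'$ are simple closed curves then $I_W(c,c')$ is an integer.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $i(\lambda,\alpha)=1$. Choose $u_n\to\lambda$. By
\eqref{eq:double}, $I_W(\lambda,\cdot)$ is the pointwise limit of
$\ell_{V\DT S(u_n)}/|u_n|$. By Lemma~\ref{lem:current}, these functions are
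intersection numbers with currents of length at most $CN$. Take a
subsequential limit. The other variable is treated in the same way.

For (2), consider the bi-infinite periodic itineraries of $c$ and $c'$. The
corresponding infinite strings, paired with $V$, give a free differential
module $G$ of finite rank over $\FF[s^{\pm1},t^{\pm1}]$, where $s$ and $t$
translate by one period. Using $k$ periods of each itinerary truncates the
differential $d$ of $G$ to a $k\times k$ box of monomials. Let $r$ be the rank
of $d$ over the field $\FF(s,t)$. Choose $r$ elements of $G$ whose images under
$d$ are independent over this field, and $\rank G-r$ independent elements of
the kernel. Their translates within the box show that the truncation has rank
$k^2r+O(k)$. By \eqref{eq:double}, $I_W(c,c')=\rank G-2r$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $I_W$ is not identically zero, then the conclusion of
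Theorem~\ref{thm:nondegenerate} holds.
\end{proposition}
\begin{proof}
Suppose that $I_W(\lambda,\mu)=I_W(\lambda,\mu')=0$, where
$\lambda,\mu,\mu'\in\UE$ and $\mu,\mu'$ are not proportional. By
Lemmas~\ref{lem:zero} and~\ref{lem:integral}(1),
$I_W(\lambda,\cdot)=\kappa\,i(\mu,\cdot)$. Since $i(\mu,\mu')>0$, we have
$\kappa=0$. So, $I_W(\lambda,c')=0$ for every simple closed curve $c'$.

Fix $c'$. Applying the same two lemmas in the first variable gives
$I_W(\cdot,c')=\kappa'\,i(\lambda,\cdot)$ for some $\kappa'$. By
Lemma~\ref{lem:integral}(2), $\kappa'\,i(\lambda,c)$ is an integer for every
simple closed curve $c$. But $i(\lambda,c)$ takes arbitrarily small positive
values, as one sees by closing up long leaf segments of $\lambda$ along a
short transversal. So, $\kappa'=0$. Thus $I_W$ vanishes on all pairs of simple
closed curves, and hence everywhere by continuity. The argument with the two
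variables exchanged is identical.
\end{proof}

\section{Nonvanishing of the pairing}\label{sec:nonvanishing}

Throughout this section, $\Sigma$ is taut.

\subsection{Attaching two-handles}
For nonseparating curves $c,c'\subset\Sigma$, let $W[c,c']$ be the result of
attaching two-handles to $W$, along $c$ in one copy of $\Sigma$ and along $c'$
in the other. It is a balanced sutured manifold whose two horizontal boundary
surfaces have genus $g-1$.

The next proof shows that a surface of small genus cannot cross many layers
containing filling curves. This idea is familiar from bounds on the distance
of Heegaard splittings, such as Hartshorn's~\cite{Hartshorn}.

\begin{lemma}\label{lem:handles}
There are curves $c,c'$ such that $\SFH(W[c,c'])\neq0$.
\end{lemma}
\begin{proof}
If $g=1$ then this group is $\HFa$ of a closed three-manifold, which is never
zero. Assume that $g\geq2$. Taut balanced sutured manifolds have nonzero Floer
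homology~\cite[Theorem 1.4]{Juhasz}, so it suffices to make $W[c,c']$ taut.

Choose nonseparating curves $a$ and $b$ which together fill $\Sigma$. Let $H$
be $\Sigma\times[0,1]$ with a two-handle attached along $a$. It is a cobordism
from $\Sigma$ to a surface $F$ of genus $g-1$. Let $Z=H\cup_F(-H)$, and let
\[
X_0=W\cup(\Sigma\times[0,1])\cup Z\cup(\Sigma\times[0,1]),
\]
glued cyclically. The boundary of $X_0$ is a torus $\bdy_0$. Divide each of
the two products into $4g+3$ \emph{layers}. From the middle of each layer
remove a neighborhood of $a$ or of $b$, alternating between the two curves and
using $b$ in the layers adjacent to $Z$. Call the result $X$. The copies of
$\Sigma$ which bound layers, apart from the two in $\bdy Z$, are the
\emph{levels}.

A layer is the union of two copies of $\Sigma\times[0,1]$ along the complement
of $a$ or of $b$. Every curve in $\Sigma$ which compresses in $H$ is
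non-peripheral and can be made disjoint from $a$. Such a curve meets $b$, so
the complement of $b$ is incompressible in $H$. Thus $X$ is obtained by gluing
irreducible manifolds along incompressible surfaces. It follows that $X$ is
irreducible and that the levels are incompressible.

We claim that $F$ is norm-minimizing in $X$. If not, its class is represented
by an incompressible surface $S$, without sphere components, such that
$\bdy S\subset\bdy_0$ and $\chi_-(S)<2g-3$. We may take the components of
$\bdy S$ to be parallel to, and disjoint from, the boundaries of the levels.
In particular, $S$ has no disk components. Isotope $S$ to minimize the number
of its circles of intersection with the levels. These circles are then
essential, and cut $S$ into pieces with $\chi\leq0$. Fewer than $2g$ of the
pieces have $\chi<0$. So, on each side of $W$ there are two adjacent layers,
not adjacent to $Z$, in which all pieces are annuli or tori. Let $\Sigma_1$
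and $\Sigma_2$ be the levels in the middle of these two pairs of layers.

Let $e$ be a component of $S\cap\Sigma_j$, and suppose that $e$ is not
peripheral in $\Sigma_j$. Consider the annulus of $S$ which is adjacent to $e$
and lies in the layer of $a$. After an isotopy relative to its boundary, it
meets the middle surface of that layer in essential circles. If there are no
such circles, then the annulus lies in a collar of $\Sigma_j$ and has both
boundary components on $\Sigma_j$. It is then parallel into $\Sigma_j$,
contradicting minimality. So, $e$ is homotopic in $\Sigma$ to a curve disjoint
from $a$. The other layer shows the same for $b$. This is impossible, since
$a$ and $b$ fill.

Thus every component of $S\cap\Sigma_j$ is peripheral. Starting with the
outermost one, surger $S$ along the annuli in $\Sigma_j$ between these circles
and $\bdy\Sigma_j$. This changes neither $[S]$ nor $\chi_-(S)$, and makes $S$
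disjoint from $\Sigma_1\cup\Sigma_2$. Now regard $S$ as a surface in $X_0$,
which $\Sigma_1\cup\Sigma_2$ cuts into a copy of $W$ and a copy of $Z$. Write
$S=S_W\amalg S_Z$ accordingly. By the Mayer--Vietoris sequence, there is an
integer $k$ such that $[S_W]=k[\Sigma]$ and $[S_Z]=(1-k)[F]$, in homology
relative to the vertical boundary. Since $\Sigma$ is taut,
$\chi_-(S_W)\geq|k|(2g-1)$. The manifold $Z$ retracts to $F$, with its
vertical boundary going to $\bdy F$. So, $S_Z$ maps to $F$ with degree $1-k$,
and $\chi_-(S_Z)\geq|1-k|(2g-3)$. Hence $\chi_-(S)\geq2g-3$, a contradiction.
This proves the claim.

Now fill the new boundary tori of $X$, one at a time. For an irreducible
manifold with toral boundary, all but finitely many fillings of a given torus
are irreducible~\cite{GL}, and all but finitely many preserve the Thurston
norm of a given class represented by a surface disjoint from that
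torus~\cite{Gabai,Sela}. So, at each step we can use a slope $1/m$, with
respect to the surface framing, which preserves irreducibility and the norm of
$[F]$. These fillings turn the layers back into products, and change the
identifications by Dehn twists. The final manifold, cut along $F$, is
therefore a taut sutured manifold of the form $W[c,c']$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
The pairing $I_W$ is not identically zero.
\end{proposition}
\begin{proof}
Take $c$ and $c'$ as in Lemma~\ref{lem:handles}. Let $\theta$ be a
pseudo-Anosov map with orientable invariant foliations, and let $\Lambda$ be
its dilatation. The classes of the two foliations span the eigenspaces of
$\theta_*$ on $H_1(\Sigma;\mathbb R)$ for the eigenvalues of largest and
smallest absolute value. These eigenvalues are simple, and have absolute
values $\Lambda^{\pm1}$. Since $Sp(2g,\mathbb Z)$ is Zariski dense in
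$Sp(2g,\mathbb R)$, we may conjugate $\theta$ so that both classes have
nonzero algebraic intersection with both $c$ and $c'$. Then there is a
$\delta>0$ such that $|c'\cdot\theta^{\pm n}(c)|\geq\delta\Lambda^n$ for all
large $n$.

Place $c$ and $c'$ on the two copies of $\Sigma$ which separate $W$ from the
mapping cylinder of $\theta^n$. Let $J_n$ be the image of $K_{\theta^n}$ after
surgery on both curves with the surface framing. Then $J_n$ has two Seifert
surfaces of genus $g-1$, each homologous to $\Sigma$. They cut its exterior
into $W[c,c']$ and a sutured manifold $Q_n$, obtained from
$\Sigma\times[0,1]$ by attaching one two-handle on each side. By
\cite[Theorem 1.5 and Proposition 8.6]{Juhasz}, or by the pairing theorem in
the extremal summand, where the algebra is $\FF$,
\[
\HFK(J_n,1-g)\cong\SFH(W[c,c'])\otimes\SFH(Q_n).
\]
The manifold $Q_n$ has a sutured Heegaard diagram on $\Sigma$ with only two
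curves, $c'$ and $\theta^{\pm n}(c)$. (The sign depends on the direction of
the mapping cylinder.) The Euler characteristic of $\SFH(Q_n)$ is their
algebraic intersection number. So, for large $n$,
\begin{equation}\label{eq:lower}
\dim\HFK(J_n,1-g)\geq\delta\Lambda^n.
\end{equation}

On the other hand, the surface framing forms a surgery triad with the trivial
surgery and with the surgery that inserts a Dehn twist. The surgery exact
triangle respects the Alexander grading defined by a copy of $\Sigma$ disjoint
from the surgery curves~\cite[Section 8]{OS}. Applying it to $c$ and to $c'$
bounds $\dim\HFK(J_n,1-g)$ by a sum of four terms
$h(\sigma\theta^n\sigma')$. Here each of $\sigma$ and $\sigma'$ is the
identity or a Dehn twist, and is independent of $n$. Write
$\sigma\theta^n\sigma'=(\sigma\sigma')(\sigma'^{-1}\theta\sigma')^n$. If $I_W$
were identically zero, then \eqref{eq:pA} would show that each of the four
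terms is $o(\Lambda^n)$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nondegenerate}]
Combine Propositions~\ref{prop:dichotomy} and~\ref{prop:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By \eqref{eq:pA}, the limit exists, and it vanishes exactly when
$I_W(\psi\lambda^+,\lambda^-)=0$. Both $\psi\lambda^+$ and $\lambda^-$ lie in
$\UE$. By Theorem~\ref{thm:nondegenerate}, the function
$I_W(\cdot,\lambda^-)$ vanishes on at most one ray in $\UE$. The mapping
classes which carry $\lambda^+$ into a given ray form either the empty set or
one left coset of the stabilizer of the projective class of $\lambda^+$.
\end{proof}

\section{An exceptional coset in genus one}\label{sec:example}

Let $g=1$, and let $K$ be the binding of the open book with trivial monodromy.
Then $W$ is a product, and $h$ is invariant under conjugation. Let $\tau_a$
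and $\tau_b$ be the Dehn twists about two curves which meet once, and set
\[
\phi=\tau_a\tau_b^{-1},\qquad\psi=\tau_a\tau_b\tau_a.
\]
The map $\phi$ is pseudo-Anosov, with dilatation $(3+\sqrt5)/2$. By the braid
relation, conjugation by $\psi$ exchanges $\tau_a$ and $\tau_b$, so
$\psi\phi\psi^{-1}=\phi^{-1}$. Hence
\[
\psi\phi^{2m}=\phi^{-m}\psi\phi^m,\qquad
\psi\phi^{2m+1}=\phi^{-m}(\psi\phi)\phi^m,
\]
and $h(\psi\phi^n)$ takes at most two values. So, the exceptional coset cannot
be omitted from Theorem~\ref{thm:growth}. In this example it consists of the
mapping classes which carry the ray of $\lambda^+$ to the ray of $\lambda^-$.

\end{document}
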